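# Unequal tangents from every smooth convex curve except the ellipse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabachnikov constructed an oval and a non-convex closed path around it such that, from every point of the path, the right tangent segment to the oval is shorter than the left one. We determine exactly which smooth convex curves can serve as such a path: all of them except ellipses. An ellipse contains at least four points with equal tangent segments to any oval inside it.

## 1. Introduction

An *oval* is a smooth closed convex curve of positive curvature. From a point outside an oval there are two tangent segments to it, the left and the right one. Call the point *equitangent* if they have equal lengths.

### Previous results

Tabachnikov conjectured in [2] that every closed curve $\Gamma$ surrounding an oval $\gamma$ contains at least four equitangent points. Raphaël, di Meglio, Berger and Calabi [3] proved this when $\Gamma$ is the locus from which $\gamma$ is seen under a fixed angle.

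Tabachnikov [1] later disproved the conjecture with a pair $(\gamma,\Gamma)$ for which the right segment is always the shorter one. There $\gamma$ is a smoothed dodecagon and $\Gamma$ is a non-convex six-pointed star. Meyerson's demonstration [4] also uses a star, with ratio of lengths at most $0.90$, and the later account [5] presents the example of [1]. The papers [6, 7] study the opposite situation, in which every point of $\Gamma$ is equitangent.

To my knowledge, no example with convex $\Gamma$ was known, nor any fixed closed curve $\Gamma$ for which the conjecture holds for all ovals inside it.

### The new result

**Theorem.** *Let $\Gamma$ be a $C^\infty$ regular closed convex plane curve. Its curvature is allowed to vanish.*

*(a) If $\Gamma$ is not an ellipse, there is a real-analytic oval $\gamma$ strictly inside $\Gamma$ such that, from every point of $\Gamma$, the right tangent segment to $\gamma$ is strictly shorter than the left one.*

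*(b) If $\Gamma$ is an ellipse (possibly a circle), then every oval strictly inside $\Gamma$ has at least four equitangent points on $\Gamma$.*

Thus the path in [1] can be convex, and it can be prescribed in advance. Among smooth convex curves, the four-point conjecture of [2] characterizes ellipses.

Part (b) is proved in §2. For (a), the oval will be a perturbation of a circle, which makes the problem linear (§3). Section 3 also contains a short explicit example with convex $\Gamma$. In §4 we reduce (a) to two propositions about an auxiliary inequality on the real line. Sections 5–7 turn a solution of that inequality into an oval, using a small circle almost tangent to $\Gamma$. Section 8 solves the inequality.

Integrals without limits are over $\mathbb R$, and "const" denotes a positive constant.

## 2. Ellipses: proof of (b)

We use the measure from the classical Jacobi–Bertrand proof of Poncelet's porism.

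Write $\Gamma$ as $x(t)=A(\cos t,\sin t)$ with $\det A>0$. Parametrize $\gamma$ counterclockwise so that its unit tangent is $e=(\cos\theta,\sin\theta)$. Let $\ell_1(t),\ell_2(t)$ be the two tangent lengths from $x(t)$, labelled so that the tangent line at $\gamma(\theta)$ meets $\Gamma$ at
$$x(t_1)=\gamma(\theta)-\ell_1(t_1)e,\qquad x(t_2)=\gamma(\theta)+\ell_2(t_2)e .$$
For every chord of the ellipse,
$$\det(e,x'(t_2))=-\det(e,x'(t_1))=:J>0,\qquad x(t_2)-x(t_1)=\frac{2J\,e}{\det A\,|A^{-1}e|^2}.$$
Both identities follow by applying $A$ to a chord of the unit circle.

Differentiate the formulas for $x(t_i)$ in $\theta$ and take determinants with $e$. This gives
$$\frac{dt_1}{\ell_1(t_1)}=\frac{d\theta}{J}=\frac{dt_2}{\ell_2(t_2)} .$$
Hence $F=1/\ell_2-1/\ell_1$ satisfies
$$\int_0^{2\pi}F\,dt=0,\qquad \int_0^{2\pi}F(t)\,x(t)\,dt=\int_0^{2\pi}\frac{2e\,d\theta}{\det A\,|A^{-1}e|^2}=0,$$
since the last integrand is odd in $e$. So $F$ is orthogonal to $1,\cos t,\sin t$. By the Sturm–Hurwitz theorem, such a function vanishes identically or changes sign at least four times. ∎

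## 3. The linear problem

Let an oval have support function $P$, so that $\gamma=Pn+P'n'$ with $n=(\cos\theta,\sin\theta)$. Suppose the tangents from $x$ have normal angles $\theta_1<\theta_2<\theta_1+\pi$. Their lengths are $x\cdot n'(\theta_1)-P'(\theta_1)$ and $P'(\theta_2)-x\cdot n'(\theta_2)$. Since $x\cdot n(\theta_i)=P(\theta_i)$, the second length minus the first is
$$DP:=P'(\theta_1)+P'(\theta_2)-\bigl(P(\theta_2)-P(\theta_1)\bigr)\cot\frac{\theta_2-\theta_1}{2}.$$
Given a circle $C$, we identify each exterior point with its pair of tangency points on $C$. For a function $p$ on $C$, this makes $Dp$ a function on the exterior of $C$.

**Lemma 1.** *Let $C$ be a circle strictly inside $\Gamma$. If $Dp>0$ on $\Gamma$ for some $C^1$ function $p$ on $C$, then the conclusion of (a) holds.*

*Proof.* By approximation, assume $p$ is a trigonometric polynomial. Let $r$ be the radius of $C$. For small $|\varepsilon|$, the function $r+\varepsilon p$ is the support function of an analytic oval inside $\Gamma$. The difference of its tangent lengths is $\varepsilon(Dp+o(1))$, uniformly on $\Gamma$. The sign of $\varepsilon$ selects which segment is shorter. ∎

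**An explicit convex example.** Let $C$ be the unit circle. At the point $n(m)/\cos h$,
$$D\cos k\theta=-2\lambda_k(h)\sin km,\qquad D\sin k\theta=2\lambda_k(h)\cos km,$$
where $\lambda_k(h)=k\cos kh-\cot h\,\sin kh$. (The equation $\lambda_k=0$ is Gutkin's equation; see [8].) Let $\cos^2h_0=1/6$ with $0<h_0<\pi/2$. Then
$$\lambda_4(h_0)=0,\qquad \lambda_4'(h_0)=\tfrac{20\sqrt5}{3},\qquad \lambda_8(h_0)=-\tfrac{640}{81}.$$
Take
$$\Gamma(m)=\frac{n(m)}{\cos(h_0+\varepsilon\sin4m)},\qquad p=-\cos4\theta-\frac{27\sqrt5}{64}\,\varepsilon\sin8\theta .$$
Then $Dp=\frac{20\sqrt5}{3}\varepsilon+O(\varepsilon^2)$ on $\Gamma$. Lemma 1 gives examples in which both curves are analytic ovals arbitrarily close to concentric circles.

**Projective form.** Regard $p$ as the vector field $p\,\partial_\theta$. Then $Dp$ is the logarithmic Lie derivative of the Möbius-invariant form
$$\frac{d\theta_1\,d\theta_2}{4\sin^2((\theta_1-\theta_2)/2)}=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.$$
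Here $z$ is any *projective coordinate* on $C$, that is, a Möbius function of $\tan(\theta/2)$. Writing the vector field as $v(z)\partial_z$, the value of $Dp$ at the pair $z=\sigma\pm d$ is therefore
$$Dv[\sigma,d]=v'(\sigma+d)+v'(\sigma-d)-\frac{v(\sigma+d)-v(\sigma-d)}{d}.$$
Integration by parts gives
$$Dv[\sigma,d]=\frac1{2d}\int_{-d}^d(d^2-t^2)\,v'''(\sigma+t)\,dt. \tag{1}$$
Also, the derivative of $d\cdot Dv[\sigma,d]$ with respect to $d$ is $d\,(v''(\sigma+d)-v''(\sigma-d))$. So for real $v$ and $d,d_0>0$ there is $t$ between $d_0$ and $d$ with
$$d\cdot Dv[\sigma,d]=d_0\cdot Dv[\sigma,d_0]+\tfrac12(d^2-d_0^2)\bigl(v''(\sigma+t)-v''(\sigma-t)\bigr). \tag{2}$$

## 4. The deviation from the osculating conic

Let $o\in\Gamma$ have curvature $\kappa>0$. Choose positively oriented Cartesian coordinates at $o$ with $\Gamma\subset\{y\ge0\}$, and put
$$X=x/y,\qquad Y=1/y.$$
By convexity, $\Gamma\setminus\{o\}$ is the graph of a smooth convex function $Y(X)$, $X\in\mathbb R$. Near $o$, the quantity $1/X=y/x$ is a smooth parameter on $\Gamma$, and $Y/X^2=y/x^2$ is smooth. Hence
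$$Y=\tfrac\kappa2X^2+a_1X+a_0+H(X),\qquad H(X)=\frac{\eta_1}X+\frac{\eta_2}{X^2}+O(|X|^{-3}). \tag{3}$$
The function $H$ is smooth on $\mathbb R\cup\{\infty\}$ and depends smoothly on $o$. The quadratic part of (3) is the osculating conic. The point $o$ is *sextactic*, meaning that it has at least six-point contact with this conic, exactly when $\eta_1=0$. This is a projectively invariant condition.

**Lemma 2.** *If $\Gamma$ is not an ellipse, it has a sextactic point $o$ of positive curvature at which $H$ is neither identically zero nor the reciprocal of a quadratic polynomial. If $\eta_2\ne0$ at $o$, then $\eta_1$, as a function of the base point, has a simple zero at $o$.*

*Proof.* We use two classical formulas for the affine curvature, one for a graph $y(x)$ and one in terms of arclength $\ell$:
$$k_{\rm aff}=-\tfrac12\bigl((y'')^{-2/3}\bigr)''=\kappa^{4/3}-\tfrac12(\kappa^{-2/3})_{\ell\ell}.$$
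The affine curvature is constant on conics. The graph of $\Gamma$ differs from that of the osculating conic by $(\kappa/2)^3\eta_1x^5+O(x^6)$, and by $(\kappa/2)^4\eta_2x^6+O(x^7)$ if $\eta_1=0$. Therefore
$$(k_{\rm aff})_\ell=5\kappa^{4/3}\eta_1,\qquad\text{and}\qquad (k_{\rm aff})_{\ell\ell}=15\kappa^{7/3}\eta_2\ \text{ where }\eta_1=0 .$$
This proves the last assertion, and identifies sextactic points with critical points of $k_{\rm aff}$.

If $\kappa>0$ everywhere, a critical point exists by compactness. Otherwise take a maximal arc with $\kappa>0$. At both of its ends $\kappa^{-2/3}\to\infty$, so $k_{\rm aff}$ is unbounded below near both ends and has an interior local maximum. In either case $H\not\equiv0$ at the point found, because $\Gamma$ is not a conic.

Suppose that $H$ is the reciprocal of a quadratic at this point. After an affine change of $(X,Y)$, the curve is
$$Y=X^2+\frac b{1+X^2},\qquad b\ne0,$$
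and convexity gives $b\le1$. We find a second sextactic point $(X_1,Y_1)$ of positive curvature.

If $b<1$, take $X_1=0$, by symmetry. If $b=1$, consider $Z=(Y'')^{-2/3}$ on $X>0$. It tends to $\infty$ as $X\to0$, so $Z''$ is positive somewhere. At infinity $Z=2^{-2/3}(1-2X^{-4}+\cdots)$, so $Z''$ tends to $0$ from below. Thus $Z'''$ has a zero $X_1>0$.

The slope $(Y-Y_1)/(X-X_1)$ is a rational function of $X$ of degree $3$, with poles at $\pm i$ and $\infty$. The coordinate "$X$" based at the new point is a Möbius function of this slope. If the new function $H$ were rational, the old $X$ would be a rational function of the slope. This is impossible, since degrees multiply under composition. So the new point has the required properties. ∎

From now on we also regard $H$ as a function of $s$ through $X=\sinh s$. Put
$$\Lambda=\partial_s-\tanh s,\qquad \hat f(\zeta)=\int f(s)e^{-\zeta s}\,ds .$$

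**Definition.** The function $H$ is *admissible* if there are real smooth functions $\psi$ and $R$, with $\psi^{(n)}=O(e^{-4|s|/3})$ and $R^{(n)}=O(e^{-|s|})$ for every $n\ge0$, such that:

- **(A1)** $\int R\,ds=\int\psi\,ds=\int\psi\sinh s\,ds=0$;
- **(A2)** $\hat R(ik)\,\overline{\hat\psi(ik)}$ is real for all real $k$;
- **(A3)** $\Lambda\psi+H\,\Lambda R\ge{\rm const}\cdot e^{-4|s|/3}$ on $\mathbb R$.

Part (a) of the Theorem follows from the next two propositions.

**Proposition A.** *If $H$ is admissible at some point of $\Gamma$ of positive curvature, then the conclusion of (a) holds.*

**Proposition B.** *If $\Gamma$ is not an ellipse, such a point exists.*

## 5. An exactly solvable model

Fix $h>0$ and put $c=\tanh h$. Let $b>0$ and $v'(b\sinh u)=q(u)$. At the pair $z=b\sinh(s\pm h)$ we have
$$Dv=\Lambda A_hq,\qquad\text{where}\quad A_hq(s)=\frac1{\sinh h}\int_{-h}^hq(s+t)\sinh t\,dt. \tag{4}$$
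Indeed, both sides equal
$$q(s+h)+q(s-h)-\frac1{\sinh h\cosh s}\int_{s-h}^{s+h}q(u)\cosh u\,du.$$
The operator $A_h$ multiplies $e^{\zeta u}$ by the odd entire function
$$a(\zeta)=\frac1{\sinh h}\int_{-h}^h\sinh\zeta t\,\sinh t\,dt=\frac{2(\sinh\zeta h-c\zeta\cosh\zeta h)}{c(1-\zeta^2)}.$$

**Lemma 3.** *The zeros of $a$ are the numbers $ik_j$, $j\in\mathbb Z$, where*
$$hk_j-\arctan(ck_j)=\pi j.$$
*They are simple, and $|a'(ik_j)|\ge{\rm const}/(1+|j|)$ for fixed $h$. For all but countably many $h$, the numbers $k_1,k_2,\dots$ are linearly independent over $\mathbb Q$.*

We call such values of $h$ *generic*. Note that $k_{-j}=-k_j$ and $k_j=\pi j/h+O(1)$.

*Proof.* Suppose $a(\zeta)=0$ and $\zeta\neq0$. Then $y=\sinh\zeta t$ solves the self-adjoint problem $y''=\zeta^2y$, $y(0)=0$, $y(h)=cy'(h)$. So $\zeta^2$ is real, and the integral formula for $a$ excludes real $\zeta$. On the imaginary axis,
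$$a(ik)=\frac{2i\sqrt{1+c^2k^2}}{c(1+k^2)}\,\sin\bigl(hk-\arctan ck\bigr),$$
and the argument of the sine has derivative at least $h-c>0$. This proves the assertions about the zeros.

The number $y_j=ck_j$ solves $y=(c/h)(\pi j+\arctan y)$. By Lagrange inversion, the coefficient of $(c/h)^{2n}$ in its expansion for large $h$ is
$$\frac1{2n}\,[y^{2n-1}]\,(\pi j+\arctan y)^{2n}.$$
This is an odd polynomial in $j$ of degree exactly $2n-1$. So a finite relation $\sum_{j\ge1}n_jk_j(h)\equiv0$ forces $\sum n_jj^{2n-1}=0$ for all $n\ge1$, and hence all $n_j=0$. The functions $k_j(h)$ are real-analytic, so each nontrivial rational relation holds for only countably many $h$. ∎

On the lines $\operatorname{Im}\zeta=\pm n\pi/h$, within any fixed vertical strip, $|a(\zeta)|\ge{\rm const}/n$. This justifies the contour shifts below.

Define $M_\zeta$ by
$$M_\zeta(\sinh u)=\frac12\left(\frac{e^{(\zeta+1)u}}{\zeta+1}+\frac{e^{(\zeta-1)u}}{\zeta-1}\right),\qquad\text{so that}\quad M_\zeta'(\sinh u)=e^{\zeta u}.$$
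By (4), $DM_{ik_j}=0$ at all pairs $\sinh(s\pm h)$. For real $k$,
$$M_{ik}(t)=\frac{t\,|2t|^{\pm ik}}{1\pm ik}+O\!\left(\frac{1+|k|}{|t|}\right)\qquad(t\to\pm\infty), \tag{5}$$
and the derivative of the error is $O((1+|k|)/t^2)$.

## 6. Detaching a tangent circle

The next lemma allows us to work on a circle that touches $\Gamma$, with a vector field that oscillates at the point of contact. Only the amplitudes on the two sides must match. The phases are matched by choosing the width of the gap when the circle is moved off $\Gamma$.

**Lemma 4.** *Let a circle $C$ lie inside $\Gamma$ and touch it only at a point $o$ where $\Gamma$ has positive curvature. Let $w$ be a projective coordinate on $C$ vanishing at $o$. Assume that the points of $\Gamma$ near $o$ are pairs $w=\sigma\pm d$ with*
$$d^2=c^2\sigma^2+O(\sigma^4),\qquad c=\tanh h,\quad h\text{ generic}.$$
*Let $V$ be a real $C^1$ vector field on $C\setminus\{o\}$ with $DV>0$ on $\Gamma\setminus\{o\}$. Assume that $V=W+\rho$ near $w=0$, where $\rho$ is $C^1$, $\rho'=O(|w|^{5/4})$, and*
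$$W(w)=\sum_{j\ne0}A_j^\pm\,w|w|^{ik_j}\qquad(\pm w>0).$$
*Assume that the $A_j^\pm$ decay faster than every power of $|j|$, that $A^\pm_{-j}=\overline{A_j^\pm}$, and that $|A_j^+|=|A_j^-|$. Then the conclusion of (a) holds.*

*Proof.* **A barrier.** Let $B$ be a vector field that is smooth away from $0$ and equals $\operatorname{sgn}(w)|w|^{11/5}$ near $0$. There $B'''={\rm const}\,|w|^{-4/5}$. By (1),
$$DB[\sigma,d]\ge{\rm const}\cdot m^{6/5}\qquad\text{if $m$ is small, } |\sigma|\le m,\ d\asymp m. \tag{6}$$
In particular $DB>0$ on a punctured neighbourhood of $o$ in $\Gamma$. By compactness we can fix $\vartheta>0$ such that $D(V+\vartheta B)>0$ on all of $\Gamma\setminus\{o\}$.

**Moving the circle.** Translate $C$, together with its coordinate, by a small distance $\tau>0$ along the inner normal at $o$. The tangency points from a point of the plane are the roots of a quadratic equation, so $\sigma$ and $d^2$ are smooth local coordinates in the plane. The circle is $\{d^2=0\}$. Thus, along $\Gamma$, $d^2$ is a smooth function of $(\sigma,\tau)$:
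$$d^2=c^2\sigma^2+b_0\tau+b_1\tau\sigma+O(\sigma^4+\tau^2),\qquad b_0>0.$$
Shift the coordinate $w$ by a constant of size $O(\tau)$ to remove the term $b_1\tau\sigma$. Define $\varepsilon>0$ by $b_0\tau=\varepsilon^2\sinh^2h$, and put $m=(\sigma^2+\varepsilon^2)^{1/2}$. Then
$$d^2=d_0^2+O(m^4),\qquad d_0^2=c^2\sigma^2+\varepsilon^2\sinh^2h. \tag{7}$$
The pairs $\sigma\pm d_0$ are exactly the pairs $\varepsilon\sinh(s\pm h)$. By (7) near $o$, and by compactness elsewhere, the translated circle is strictly inside $\Gamma$.

**Matching the oscillations.** Define the real smooth function
$$W^\varepsilon(w)=\sum_{j\ne0}(1+ik_j)A_j^+(\varepsilon/2)^{ik_j}\,\varepsilon M_{ik_j}(w/\varepsilon).$$
By (5), $W^\varepsilon\to W$ in $C^1_{\rm loc}$ on $w>0$ as $\varepsilon\to0$. On $w<0$, its $j$-th term is asymptotic to
$$A_j^+\,\frac{1+ik_j}{1-ik_j}\,(\varepsilon/2)^{2ik_j}\;w|w|^{-ik_j}.$$
The coefficient has modulus $|A^-_{-j}|$. Since $k_1,k_2,\dots$ are rationally independent, Kronecker's theorem allows any finite set of the phases $(\varepsilon/2)^{2ik_j}$, $j\ge1$, to approximate prescribed values with $\varepsilon$ arbitrarily small. So there is a sequence $\varepsilon\to0$ along which each coefficient tends to $A^-_{-j}$. Along this sequence, by dominated convergence, $W^\varepsilon\to W$ in $C^1_{\rm loc}$ on $w<0$ as well.

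We have $DW^\varepsilon[\sigma,d_0]=0$ and $|(W^\varepsilon)''(w)|\le{\rm const}\,(w^2+\varepsilon^2)^{-1/2}$. Since $c<1$, we also have $(\sigma\pm t)^2+\varepsilon^2\asymp m^2$ for $t$ between $d_0$ and $d$. Hence (2) and (7) give $DW^\varepsilon[\sigma,d]=O(m^2)$, uniformly in $\varepsilon$.

**Conclusion.** Fix a cutoff $\chi$ with small support, equal to $1$ near $w=0$. The field
$$V^\varepsilon=V+\chi\,(W^\varepsilon-W)+\vartheta B$$
is $C^1$ on the whole translated circle, because near $0$ it equals $\rho+W^\varepsilon+\vartheta B$. On a small fixed arc of $\Gamma$ around $o$, and for all small $\varepsilon$, (6) gives
$$DV^\varepsilon\ge{\rm const}\cdot m^{6/5}-O(m^{5/4})-O(m^2)>0.$$
On the rest of $\Gamma$ the tangency points stay away from $w=0$. There $DV^\varepsilon\to D(V+\vartheta B)>0$ uniformly along our sequence. Lemma 1 now applies. ∎

## 7. Proof of Proposition A

### The circle

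Let $C$ have centre $(0,r)$ and small radius $r$. In a suitable projective coordinate $z$, with $z=\infty$ at $o$, its tangent lines are $2zx+(1-z^2)y=2r$. So the point $(X,Y)$ corresponds to the pair
$$z=X\pm\sqrt{X^2+1-2rY}.$$
Define $h$ by $c^2=\tanh^2h=1-\kappa r$. We let $r\to0$, so that $h\to\infty$, through generic values of $h$. By (3), on $\Gamma$,
$$X^2+1-2rY=c^2\bigl((X-X_r)^2+b_r^2\bigr)-2rH(X),$$
with $X_r=O(r)$ and $b_r=1+O(r)$. Replace $z$ by $(z-X_r)/b_r$. Then $\Gamma\setminus\{o\}$ consists of the pairs
$$z=\sinh s\pm d,\qquad d^2=d_0^2-2rH_r(s),\qquad d_0=c\cosh s, \tag{8}$$
where $H_r(s)$ is $b_r^{-2}H$ evaluated at $X=X_r+b_r\sinh s$. We have $H_r=O(e^{-|s|})$ uniformly in $r$, and $H_r\to H$ locally uniformly.

For small $r$ we have $d^2>0$ for all $s$, so $C$ lies inside $\Gamma$ and touches it only at $o$. The substitution $w=1/z$ preserves the squared ratio of the half-difference of a pair to its half-sum. By (8), this squared ratio is $c^2+O(\sinh^{-2}s)$. So the geometric hypothesis of Lemma 4 holds for $w=1/z$.

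### The vector field

Take $\psi$ and $R$ from the definition of admissibility, and let $f=-\frac12\int_{-\infty}^sR$. By (A1), $f$ and all its derivatives are $O(e^{-|s|})$. The transforms $\hat f$ and $\hat\psi$ are holomorphic in $|\operatorname{Re}\zeta|<1$ and $|\operatorname{Re}\zeta|<4/3$, respectively, and decay rapidly in smaller closed strips.

For $g=f$ or $g=\psi$, put
$$Q^\pm g(u)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\pm3/4}\frac{\hat g(\zeta)e^{\zeta u}}{a(\zeta)}\,d\zeta .$$
Then $A_hQ^\pm g=g$. Set
$$q=(Q^+-Q^-)f+\tfrac r2(Q^++Q^-)\psi ,$$
and let $v$ be a real function with $v'(z)=q(u)$ at $z=\sinh u/\cosh h$. The pair $\sinh s\pm d_0$ corresponds to $u=s\pm h$. So (4) gives
$$Dv[\sinh s,d_0]=r\Lambda\psi. \tag{9}$$

### Positivity

On the line $\operatorname{Re}\zeta=3/4$,
$$\frac{e^{\zeta h}}{a(\zeta)}=\frac{c(1-\zeta^2)}{1-c\zeta-e^{-2\zeta h}(1+c\zeta)}\longrightarrow1+\zeta\qquad(h\to\infty),$$
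with the uniform bound $O(1+|\zeta|)$. The line $\operatorname{Re}\zeta=-3/4$ is handled by the oddness of $a$. It follows that
$$|q'(u)|\le{\rm const}\cdot e^{3(|u|-h)/4},\qquad q'(s\pm h)\to f'(s)\pm f''(s), \tag{10}$$
where the constant is independent of $r$ and the convergence is locally uniform in $s$.

Let $t$ lie between $d_0$ and $d$. By (8), $t-d_0=O(re^{-2|s|})$. Within distance $1$ of $u=s\pm h$ we have $dz/du\ge e^{-|s|-1}$. So $z=\sinh s\pm t$ corresponds to $u=s\pm h+O(r)$. Since $v''=q'(u)\cosh h/\cosh u$, (10) gives
$$v''(\sinh s\pm t)=O(e^{|s|/4})$$
uniformly in $r$. It also gives, locally uniformly,
$$v''(\sinh s+t)-v''(\sinh s-t)\to e^{-s}(f'+f'')-e^s(f'-f'')=-\cosh s\;\Lambda R .$$
By (2), (8) and (9), on $\Gamma\setminus\{o\}$,
$$\frac{Dv}r=\frac{d_0}d\,\Lambda\psi-\frac{H_r}{d}\bigl(v''(\sinh s+t)-v''(\sinh s-t)\bigr).$$
Here $d_0/d\to1$ uniformly. The second term, including its sign, is uniformly $O(e^{-7|s|/4})$ and tends locally uniformly to $H\Lambda R$. Since $7/4>4/3$,
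$$\sup_s\,e^{4|s|/3}\,\bigl|r^{-1}Dv-(\Lambda\psi+H\Lambda R)\bigr|\to0 .$$
By (A3), we can fix $r$, with $h$ generic, such that $Dv>0$ on $\Gamma\setminus\{o\}$.

### Behaviour at the point of contact

Let
$$I^\pm(u)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\pm5/4}\frac{\hat\psi(\zeta)}{a(\zeta)}\,M_\zeta(\sinh u)\,d\zeta .$$
The derivative of $I^\pm$ with respect to $\sinh u$ is $Q^\pm\psi$. The function $(Q^+-Q^-)f$ is the sum of the residues at the points $ik_j$. Adding an affine function of $z$ to $v$ does not change $Dv$, so we may take
$$v\cosh h=\sum_{j\ne0}\frac{\hat f(ik_j)}{a'(ik_j)}M_{ik_j}(\sinh u)+\frac r2(I^++I^-).$$

Now compute $I^+-I^-$ by residues. By (A1), $\hat\psi(0)=0$ and $\hat\psi(1)=\hat\psi(-1)$. So there is no pole at $0$, and the residues $\hat\psi(\pm1)/(2a(\pm1))$ at $\zeta=\pm1$ cancel. Only the points $ik_j$, $j\neq0$, contribute. Therefore, for either choice of sign,
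$$v\cosh h=\sum_{j\ne0}\frac{\hat f(ik_j)\pm\frac r2\hat\psi(ik_j)}{a'(ik_j)}\,M_{ik_j}(z\cosh h)+rI^\mp . \tag{11}$$
As $z\to\pm\infty$, the term $I^\mp$ is $O(|z|^{-1/4})$ and its $z$-derivative is $O(|z|^{-5/4})$.

Since $\hat f(ik)=-\hat R(ik)/(2ik)$, condition (A2) says that $\hat f(ik)\overline{\hat\psi(ik)}$ is purely imaginary. Hence the coefficients in (11) have the same moduli for both signs. By Lemma 3 they decay faster than every power of $|j|$.

In the coordinate $w=1/z$, the vector field is $V(w)=-w^2v(1/w)$. By (5) and (11), it has the form required in Lemma 4, with $\rho=O(|w|^{9/4})$ and $\rho'=O(|w|^{5/4})$. Lemma 4 completes the proof. ∎

## 8. Proof of Proposition B

Let $o$ be given by Lemma 2, so that $\eta_1=0$. Write $S_L\phi(s)=\phi(s-L)$.

We shall always obtain $R$ from $\psi$ by a Fourier multiplier that is real on the imaginary axis. Then (A2) is automatic, and $\int\psi=0$ implies $\int R=0$.

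We use the identity $(\Lambda\psi)\operatorname{sech}s=(\psi\operatorname{sech}s)'$. It shows that
$$\Lambda^{-1}G:=\cosh s\int_{-\infty}^sG(t)\operatorname{sech}t\,dt$$
solves $\Lambda\psi=G$. For $\psi$ with the decay required in the Definition, it also gives
$$\int(\Lambda\psi)X^n\operatorname{sech}s\,ds=-n\int\psi X^{n-1}\,ds\qquad(n=1,2). \tag{12}$$

Fix a two-dimensional space $\Xi\subset C_c^\infty(\mathbb R)$ on which the functionals $\int\xi$ and $\int\xi\sinh s$ are independent. It will be used to correct small errors in (A1).

### Case 1: $\eta_2=0$

Put $\beta=4/3$. Here $H=O(e^{-3|s|})$ and $H\not\equiv0$, so the functions $1,H,XH,X^2H$ are linearly independent.

Choose a smooth $F>0$ equal to $\Lambda(\mp e^{-\beta|s|})$ for large $\pm s$. By linear independence, there is $G\in C_c^\infty$ with
$$\int G\operatorname{sech}s\,ds=0,\qquad\int(F-HG)X^n\operatorname{sech}s\,ds=0\quad(n=0,1,2).$$
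Put $R_0=\Lambda^{-1}G$ and $\psi_0=\Lambda^{-1}(F-HG)$. Then $R_0$ has compact support, $\psi_0=\mp e^{-\beta|s|}$ for large $\pm s$, and $\Lambda\psi_0+H\Lambda R_0=F$. By (12), $\int\psi_0=\int\psi_0\sinh s=0$.

It remains to arrange (A2). Let $\Theta=\beta^2-\partial_s^2$ and $\chi=(2\beta)^{-1}e^{-\beta|\cdot|}*R_0$. Then $\Theta\chi=R_0$, and $\Theta\psi_0$ has compact support. For $0<\varepsilon<1$ and large $L$, define
$$\psi=\psi_0+\varepsilon e^{-\beta L}S_L\chi+\xi_L,\qquad R=\varepsilon^{-1}e^{\beta L}(S_L+S_{-L})\Theta\psi .$$
Here $\xi_L\in\Xi$ is chosen to give (A1), and it is $O(e^{(1-\beta)L})$. The multiplier defining $R$ is real, and
$$R=R_0+S_{2L}R_0+\varepsilon^{-1}e^{\beta L}(S_L+S_{-L})\Theta(\psi_0+\xi_L).$$
Using $e^{-\beta L}e^{-\beta|s-L|}\le e^{-\beta|s|}$ and $H=O(e^{-3|s|})$, we obtain
$$e^{\beta|s|}\,|\Lambda\psi+H\Lambda R-F|\le{\rm const}\left(\varepsilon+e^{(1-\beta)L}+e^{(2\beta-6)L}+\varepsilon^{-1}e^{(2\beta-3)L}\right).$$
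All the exponents are negative. Taking $\varepsilon$ small and then $L$ large gives (A3).

### Case 2: $\eta_2\ne0$

Admissibility is unchanged under $(H,R)\mapsto(-H,-R)$. So, changing the sign of $H$ at all base points if necessary, assume $\eta_2>0$. We shall prove admissibility at base points near $o$. The function $\psi$ will be assembled from three profiles centred at $0$, $L$ and $-L$.

#### Step 1: a comparison polynomial

*There is a polynomial $p=p_2X^2+p_1X+p_0$ with $0<p_2\eta_2<1$ such that $1-pH$ changes sign at least three times, and $H>0$ at every zero of $1-pH$.*

Suppose first that $H(X_1)\le0$ for some $X_1$. Take $p=X^2/(2\eta_2)+p_0$ with $p_0$ large. Then $1-pH$ is positive at $X_1$ and near $\pm\infty$. It is negative somewhere on each side of $X_1$, because $H>0$ for large $|X|$. At its zeros, $H=1/p>0$.

Suppose now that $H>0$ everywhere. Write $1/H=Q+N$, where $Q$ is quadratic with leading coefficient $1/\eta_2$ and $N\to0$ at infinity. By Lemma 2, $N(X_1)\neq0$ for some $X_1$. The function $N-N(X_1)/2$ has one sign at $X_1$ and the opposite sign near $\pm\infty$. Adding $\delta X$, with $\delta>0$ small, creates a third sign change. Three sign changes persist after adding $\delta'X^2$, with $\delta'>0$ sufficiently small. So
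$$p=Q+N(X_1)/2-\delta X-\delta'X^2$$
has the required properties.

Define $\lambda>0$ and real numbers $\mu,c_0$ by
$$p=\lambda^2(16\eta_2X^2-4\mu X+8\eta_2)-c_0 .$$
Then $4\lambda\eta_2=\sqrt{p_2\eta_2}<1$. Let $K$ be the operator
$$K\phi=c_0\phi+8\lambda^2\eta_2\,e^{-|\cdot|}*\phi .$$

#### Step 2: the three profiles

Let $g=(\operatorname{sech}s)^{1/3}$. Let $\mathcal S$ be the space of smooth functions which, with all their derivatives, are $O(g)$.

Because of the three sign changes, no nonzero polynomial of degree at most $2$ has a nonnegative product with $1-pH$. By separation of convex sets, the vectors
$$\left(\int(1-pH)\,\omega\,X^n\operatorname{sech}s\,ds\right)_{n=0,1,2},\qquad 0\le\omega\in C_c^\infty,$$
fill $\mathbb R^3$. Hence there is a smooth $\omega>0$, equal to $g\operatorname{sech}s$ outside a compact set, for which these three integrals vanish.

Let $\varepsilon>0$ be small. Add to $\omega$ a fixed compactly supported function times $\varepsilon$, so that the three integrals become
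$$0,\qquad 0,\qquad -2\varepsilon(1-4\lambda\eta_2)^{-1}\textstyle\int g.$$
Put $\psi_0=\Lambda^{-1}((1-pH)\omega)$ and $\phi_0=\psi_0\cosh s$. Then $\phi_0\in\mathcal S$, and by (12),
$$\int\psi_0=0,\qquad(1-4\lambda\eta_2)\int\psi_0\sinh s=\varepsilon\int g . \tag{13}$$

The operators $\partial_s\mp2$ are invertible on $\mathcal S$. Define $\phi_\pm\in\mathcal S$ by
$$\phi_\pm'\mp2\phi_\pm+\lambda(2\eta_2e^{\mp s}\pm\mu)(\psi_0'\pm\psi_0)=\varepsilon g. \tag{14}$$
Integrating and adding these two equations gives $\int\phi_+-\int\phi_-=-4\lambda\eta_2\int\psi_0\sinh s-\varepsilon\int g$. So, by (13),
$$\int\psi_0\sinh s+\int\phi_+-\int\phi_-=0. \tag{15}$$

Put
$$U_+=2e^{-s}\Bigl(\phi_++2\int_s^\infty\phi_+\Bigr),\qquad U_-=2e^{s}\Bigl(\phi_-+2\int_{-\infty}^s\phi_-\Bigr),$$
$$R_0=K\psi_0+\lambda(U_++U_-).$$
Integrating (14) over half-lines gives
$$U_+=2\lambda e^{-s}\Bigl[-(2\eta_2e^{-s}+\mu)\psi_0+\int_s^\infty(4\eta_2e^{-t}+\mu)\psi_0\,dt\Bigr]-2\varepsilon e^{-s}\int_s^\infty g,$$
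$$U_-=2\lambda e^{s}\Bigl[-(2\eta_2e^{s}-\mu)\psi_0+\int_{-\infty}^s(4\eta_2e^{t}-\mu)\psi_0\,dt\Bigr]+2\varepsilon e^{s}\int_{-\infty}^sg .$$
Using $\int\psi_0=0$, we get
$$R_0=-p\psi_0+\Pi\cosh s+2\varepsilon\lambda\Bigl(e^s\int_{-\infty}^sg-e^{-s}\int_s^\infty g\Bigr),$$
where
$$\Pi=16\lambda^2\eta_2\Bigl(\int_{-\infty}^se^t\psi_0\,dt+\int_s^\infty e^{-t}\psi_0\,dt\Bigr)-4\lambda^2\mu\int_{-\infty}^s\psi_0\,dt .$$
Since $\Pi'=(dp/dX)\,\psi_0$, we have $\Lambda(-p\psi_0+\Pi\cosh s)=-p\Lambda\psi_0$. Consequently
$$F_0:=\Lambda\psi_0+H\Lambda R_0=(1-pH)^2\omega+\varepsilon\lambda H\Bigl(4g\cosh s+2\operatorname{sech}s\int g\Bigr).$$

The function $1-pH$ has a positive limit at infinity, so its zero set is compact. On a small neighbourhood of that set, the second term of $F_0$ is positive, by Step 1. Outside that neighbourhood, the first term is at least ${\rm const}\cdot g\operatorname{sech}s$, uniformly for small $\varepsilon$, while the second is $O(\varepsilon g\operatorname{sech}s)$. So we can fix $\varepsilon>0$ such that
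$$F_0\cosh s\ge{\rm const}\cdot g. \tag{16}$$

#### Step 3: assembling the profiles

By Lemma 2, for large $L$ there are base points $o_L\to o$ at which $\eta_1=\mu e^{-L}$. By smooth dependence on the base point, the corresponding functions satisfy, uniformly in $s$ as $L\to\infty$,
$$H_L=H+\mu e^{-L}\tanh s\operatorname{sech}s+o(1)\operatorname{sech}^2s. \tag{17}$$
We show that $H_L$ is admissible for large $L$.

Put
$$\psi=\Phi\operatorname{sech}s,\qquad\Phi=\phi_0+S_L\phi_++S_{-L}\phi_-+\xi_L\cosh s,$$
where $\xi_L\in\Xi$ is chosen so that $\int\psi=\int\psi\sinh s=0$. By (13) and (15), $\xi_L\to0$. Define
$$R=K\psi+\lambda e^L(S_L\Omega_+\psi+S_{-L}\Omega_-\psi),$$
where
$$\Omega_+\psi=\psi-2\int_s^\infty e^{s-x}\psi(x)\,dx,\qquad\Omega_-\psi=\psi-2\int_{-\infty}^se^{x-s}\psi(x)\,dx .$$
The multipliers of $S_{\pm L}\Omega_\pm$ are $e^{\mp ikL}(ik\pm1)/(ik\mp1)$, which are complex conjugates. The multiplier of $K$ is real. So (A1) and (A2) hold. For each fixed $L$, both $\psi$ and $R$ have the required decay.

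#### Step 4: verification of (A3)

Let $E_L=g+S_Lg+S_{-L}g$. Write $A\simeq B$ if $\sup_s|A-B|/E_L\to0$ as $L\to\infty$. We use two elementary facts.

1. If functions are uniformly $O(e^{-|s|})$ and tend to $0$ locally uniformly, they are $\simeq0$.
2. For all real $x$, $\ \min(1,e^{\mp x})\,g(x\mp L)\le{\rm const}\cdot e^{-L/3}g(x)$.

*The term $\Lambda\psi$.* We have $\cosh s\,\Lambda\psi=\Phi'-2\Phi\tanh s$. By fact 2,
$$\cosh s\;\Lambda\psi\simeq\cosh s\;\Lambda\psi_0+S_L(\phi_+'-2\phi_+)+S_{-L}(\phi_-'+2\phi_-). \tag{18}$$

*The term $K\psi$.* The quantities $\Phi$, $\Phi'$, $\int|\Phi|$ and $H_L\cosh s$ are uniformly bounded. So $K\psi$ and its derivative are uniformly $O(e^{-|s|})$. They converge locally uniformly to $K\psi_0$ and its derivative. By fact 1,
$$H_L\cosh s\;\Lambda K\psi\simeq H\cosh s\;\Lambda K\psi_0 . \tag{19}$$

*The shifted terms.* Replace $\int_s^\infty$ by $-\int_{-\infty}^s$ in $\Omega_+$, and $\int_{-\infty}^s$ by $-\int_s^\infty$ in $\Omega_-$. Since $\hat\psi(1)=\hat\psi(-1)$, this changes $R$ by a multiple of $\cosh s$, which $\Lambda$ annihilates. Hence $\Lambda R=\Lambda K\psi+\lambda(T_++T_-)$, where
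$$T_+=e^L\bigl[\psi'(s-L)+(2-\tanh s)\psi(s-L)\bigr]+2\operatorname{sech}s\int_{-\infty}^{s-L}e^{-x}\psi\,dx,$$
$$T_-=e^L\bigl[\psi'(s+L)-(2+\tanh s)\psi(s+L)\bigr]-2\operatorname{sech}s\int_{s+L}^\infty e^{x}\psi\,dx .$$

Consider $H_L\cosh s\;T_+$. The integral in $T_+$ is uniformly bounded and tends locally uniformly to $2\int_{-\infty}^s\phi_-$. By fact 1, its contribution is $\simeq4H\int_{-\infty}^s\phi_-$.

Put $t=s-L$ and $\alpha(s)=He^s\cosh s$. The function $\alpha$ is bounded, and $\alpha=2\eta_2+O(e^{-s})$ as $s\to+\infty$. By (17), the remaining part of $H_L\cosh s\;T_+$ is
$$\Bigl[(\alpha(s)+o(1))(1-\tanh t)+\mu\tanh s\operatorname{sech}t\Bigr]\Bigl[\Phi'(t)+(2-\tanh s-\tanh t)\Phi(t)\Bigr].$$
Up to the negligible term containing $\xi_L$, we have $\Phi(t)=\phi_+(t-L)+\phi_0(t)+\phi_-(s)$. Fact 2 handles each summand.

- For $\phi_+(t-L)$, the first bracket is $O(\min(1,e^{-t}))$. The contribution is $\simeq0$.
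- For $\phi_0(t)$, we may replace $\alpha(s)$ by $2\eta_2$ and $\tanh s$ by $1$, since the errors are $O(\min(1,e^{-s}))$. The contribution is $\simeq(2\eta_2e^{-t}+\mu)(\psi_0'(t)+\psi_0(t))$.
- For $\phi_-(s)$, we may replace $\tanh t$ by $-1$ and $\operatorname{sech}t$ by $0$, since the errors are $O(\min(1,e^{t}))$. The contribution is $\simeq2\alpha\,(\phi_-'+(3-\tanh s)\phi_-)$.

The last expression plus $4H\int_{-\infty}^s\phi_-$ equals $H\cosh s\;\Lambda U_-$. The computation for $T_-$ is the mirror image. Together they give
$$H_L\cosh s\;T_\pm\simeq H\cosh s\;\Lambda U_\mp+S_{\pm L}\bigl[(2\eta_2e^{\mp s}\pm\mu)(\psi_0'\pm\psi_0)\bigr]. \tag{20}$$

Add (18), (19) and $\lambda$ times both relations (20). By (14) and the definition of $F_0$,
$$\cosh s\,(\Lambda\psi+H_L\Lambda R)\simeq F_0\cosh s+\varepsilon S_Lg+\varepsilon S_{-L}g .$$
By (16), the right side is at least ${\rm const}\cdot E_L$, with a constant independent of $L$. So for large $L$ the left side is at least ${\rm const}\cdot g$, which is (A3).

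This proves Proposition B and completes the proof of the Theorem. ∎

**Remark.** The proof of (a) uses both smoothness and convexity of $\Gamma$. It does not decide whether the same dichotomy holds for non-smooth convex curves or for non-convex curves.
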